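\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\title{Small sets of fat points and greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Francisco's theorem that the ideal of at most $n+1$ general fat points in $\mathbb P^n$ is componentwise linear. Sorting monomials by their greatest common divisor with one fixed monomial filters the quotient by each component into shifted polynomial rings, and the theorem can be read off from the shifts. The field and the multiplicities are arbitrary. The same filtration gives the Betti numbers of the components and extends to fat linear subspaces.
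\end{abstract}

\section{Introduction}\label{s:intro}

Free resolutions of fat point ideals are hard to describe in general, but much can be said when the points are linearly independent, because the ideal is then monomial. Fatabbi \cite{Fatabbi} determined the Hilbert functions and generators of these ideals, and Francisco \cite[Theorem 4.6]{Francisco} showed that they are componentwise linear. The purpose of this note is to derive Francisco's theorem from an identity for greatest common divisors.

Let $k$ be any field, and let $R=k[x_0,\dots,x_n]$ with homogeneous maximal ideal $\mathfrak m$. Take points $P_0,\dots,P_r$ in general position in $\mathbb P^n$, where $0\le r\le n$, with positive multiplicities $a_0,\dots,a_r$. The points are linearly independent, so we choose coordinates in which $P_i$ has ideal $\mathfrak p_i=(x_j \mid j\ne i)$. Setting $a_i=0$ for $i>r$, we write the ideal of the fat points as
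\[ I=\mathfrak p_0^{a_0}\cap\cdots\cap\mathfrak p_n^{a_n}. \]
The theorem says that for every $d$, the ideal $I_{\langle d\rangle}$ generated by the forms of degree $d$ in $I$ has a linear resolution.

Like the earlier proofs, ours starts from Fatabbi's observation that the monomials of degree $d$ in $I$ are cut out by upper bounds on their exponents. Two routes from there are in the literature. Francisco realizes the minimal resolution of $I_{\langle d\rangle}$ inside that of $\mathfrak m^d$, using a theorem of Charalambous and Evans \cite{CE} on subcomplexes of the Eliahou--Kervaire resolution. The restriction lemma of Gasharov, Hibi, and Peeva does the same job (see \cite[Theorem 2.1]{GHP} and \cite[Section 2]{BH}). Francisco and Van Tuyl \cite[Theorem 3.1]{FVT} instead show that $I_{\langle d\rangle}$ has the polymatroidal exchange property, which is easy in the case of points. They then use that this property gives linear quotients in the reverse-lex order \cite[Lemma 1.3]{HT}, and that linear quotients give a linear resolution \cite[Lemma 4.1]{CH}.

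Neither route is needed. The elementary reason that $\mathfrak m^d$ has a linear resolution is that $R/\mathfrak m^d$, filtered by degree, is built from copies of $k$ in degrees less than $d$. This argument already proves the whole theorem if the degree of a monomial $u$ is replaced by the degree of $\gcd(u,w)$ for a suitable monomial $w$. We do not order generators, exchange variables, or compare resolutions, and we make no use of multigraded syzygies.

Filtrations of this general kind are known. Maclagan and Smith \cite[Theorem 4.1 and Remark 4.2]{MS} bound regularity by means of filtrations whose quotients are shifted polynomial rings. Grouping monomials by their gcd with a fixed monomial underlies the characteristic poset of Herzog, Vladoiu, and Zheng \cite{HVZ}. Herzog, Soleyman Jahan, and Zheng \cite{HSZ} filter that poset by a different statistic in order to study depth. For $w=x_0\cdots x_n$, their filtration and ours both come from the skeletons of a simplex. What we add is the observation that filtering by the degree of the gcd proves Francisco's theorem directly.

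Section~\ref{s:cwl} contains the complete proof. The other two sections are supplements: in Section~\ref{s:betti} we compute the Betti numbers of the components, and in Section~\ref{s:larger} we replace the points by linear subspaces.

\section{Divisors of a monomial and componentwise linearity}\label{s:cwl}

We first recall the notion introduced by Herzog and Hibi \cite{HH}.

\begin{definition}
A homogeneous ideal $J$ is \textbf{componentwise linear} if each nonzero $J_{\langle d\rangle}$ has a $d$-linear resolution, meaning that $\Tor_i(J_{\langle d\rangle},k)_j=0$ for $j\ne i+d$.
\end{definition}

As usual, $\reg M=\sup\{j-i \mid \Tor_i(M,k)_j\ne0\}$ for a finitely generated graded module $M$. Thus an ideal $J$ generated in degree $d\ge1$ has a $d$-linear resolution exactly when $\reg R/J\le d-1$. We use two standard facts.
\begin{enumerate}
\item[(a)] If $Q$ is generated by a set of variables, possibly empty, then $(R/Q)(-e)$ has regularity $e$. Indeed, the Koszul complex resolves $R/Q$.
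\item[(b)] If $M$ has a finite graded filtration whose quotients have regularity at most $e$, then $\reg M\le e$. This follows from the long exact sequence of Tor.
\end{enumerate}

In what follows, a divisor of a monomial always means a monomial divisor.

\begin{lemma}\label{layers}
Let $w$ be a monomial. For $e\ge0$, let $J_e$ be the ideal generated by the divisors of $w$ of degree $e$. Then $J_{e+1}\subseteq J_e$, and
\[ J_e/J_{e+1}\;\cong\bigoplus_{g\mid w,\ \deg g=e}(R/Q_g)(-e), \]
where $Q_g$ is the ideal generated by the variables dividing $w/g$.
\end{lemma}

\begin{proof}
A monomial $u$ lies in $J_e$ if and only if $\deg\gcd(u,w)\ge e$. Hence $J_{e+1}\subseteq J_e$, and the quotient has as a basis the monomials $u$ with $\deg\gcd(u,w)=e$. Partition this basis according to $g=\gcd(u,w)$. For any monomial $v$,
\[ \gcd(gv,w)=g\cdot\gcd(v,w/g). \]
So $gv\in J_{e+1}$ if $v\in Q_g$, and $\gcd(gv,w)=g$ if $v\notin Q_g$. Multiplication by $g$ therefore defines an $R$-linear map $(R/Q_g)(-e)\to J_e/J_{e+1}$ that carries the monomial basis of $R/Q_g$ bijectively onto the part indexed by $g$. The sum of these maps is the required isomorphism.
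\end{proof}

\begin{theorem}[Francisco]\label{main}
The ideal $I$ of at most $n+1$ general fat points in $\mathbb P^n$ is componentwise linear.
\end{theorem}

\begin{proof}
Fix $d$ with $I_{\langle d\rangle}\ne0$. Then $d\ge a_i$ for all $i$, and we set
\[ w=x_0^{d-a_0}\cdots x_n^{d-a_n}. \]
A monomial $x_0^{b_0}\cdots x_n^{b_n}$ of degree $d$ lies in $\mathfrak p_i^{a_i}$ if and only if $d-b_i\ge a_i$. So it lies in the monomial ideal $I$ if and only if it divides $w$. In the notation of Lemma~\ref{layers},
\[ R=J_0\supseteq J_1\supseteq\cdots\supseteq J_d=I_{\langle d\rangle}. \]
By the lemma and (a), $\reg J_e/J_{e+1}\le e\le d-1$ for each quotient in this chain. By (b), $\reg R/I_{\langle d\rangle}\le d-1$.
\end{proof}

\begin{example}\label{double}
For three double points in $\mathbb P^2$ and $d=4$, we have $w=x_0^2x_1^2x_2^2$. The table lists the pieces of $R/I_{\langle4\rangle}$, with $i\ne j$.
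\[
\begin{array}{c|cccccc}
g & 1 & x_i & x_ix_j & x_i^2 & x_0x_1x_2 & x_i^2x_j\\ \hline
\text{number of such } g & 1&3&3&3&1&6\\
\text{summand} & k & k(-1) & k(-2) & k[x_i](-2) & k(-3) & k[x_i](-3)
\end{array}
\]
No shift exceeds $3$, so $I_{\langle4\rangle}$ has a $4$-linear resolution. The nine summands of dimension one account for the degree of the three double points.
\end{example}

\section{Consequences for Betti numbers}\label{s:betti}

A linear resolution has its ranks determined by the Hilbert series, and the filtration supplies that series.

\begin{corollary}\label{betti}
Suppose $I_{\langle d\rangle}\ne0$, and let $w=x_0^{d-a_0}\cdots x_n^{d-a_n}$. For a divisor $g$ of $w$, let $q(g)$ be the number of variables dividing $w/g$. Then
\[ 1-\sum_{i\ge0}(-1)^i\beta_i(I_{\langle d\rangle})\,t^{d+i}
   =\sum_{g\mid w,\ \deg g<d}t^{\deg g}(1-t)^{q(g)}. \]
\end{corollary}

\begin{proof}
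Each side is $(1-t)^{n+1}$ times the Hilbert series of $R/I_{\langle d\rangle}$, the left by Theorem~\ref{main} and the right by Lemma~\ref{layers}.
\end{proof}

In Example~\ref{double}, the right side is
\[ (1+t)^3(1-t)^3+(3t^2+6t^3)(1-t)^2=1-6t^4+6t^5-t^6, \]
so $I_{\langle4\rangle}$ has Betti numbers $6,6,1$. The graded Betti numbers of $I$ itself are recovered from those of its components by \cite[Theorem 5.6]{Francisco}.

\section{Fat linear subspaces}\label{s:larger}

The number of points in Theorem~\ref{main} cannot be increased, since the conclusion fails for four general double points in $\mathbb P^2$ \cite[Example 6.1]{Francisco}. One can, however, replace the points by linearly independent subspaces. This extension is due to Francisco and Van Tuyl \cite[Theorem 3.1]{FVT}, who obtain it from the stronger statement that the components are polymatroidal. For componentwise linearity, the filtration again suffices.

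\begin{theorem}[Francisco--Van Tuyl]\label{subspaces}
Partition the variables into blocks $B_0,\dots,B_s$, and let $\mathfrak q_i$ be the ideal generated by the variables outside $B_i$. For integers $a_0,\dots,a_s\ge0$, not all zero, the ideal $L=\mathfrak q_0^{a_0}\cap\cdots\cap\mathfrak q_s^{a_s}$ is componentwise linear.
\end{theorem}

\begin{proof}
Fix $d$ with $L_{\langle d\rangle}\ne0$, and put $c_i=d-a_i\ge0$. Write $\deg_i$ for the degree in the variables of $B_i$. A monomial $g$ of degree $d$ lies in $L$ if and only if $\deg_i g\le c_i$ for all $i$. Among the divisors of a monomial $u$ that satisfy these bounds, the largest degree is
\[ \nu(u)=\sum_{i=0}^s\min(\deg_i u,\,c_i). \]
The monomials with $\nu(u)\ge e$ therefore span an ideal $J_e$, with $J_0=R$ and $J_d=L_{\langle d\rangle}$.

Partition the monomial basis of $J_e/J_{e+1}$ according to the numbers $e_i=\min(\deg_i u,c_i)$, whose sum is $e$. Multiplication by a variable in $B_i$ kills the class of $u$ if $e_i<c_i$, and it preserves $(e_0,\dots,e_s)$ if $e_i=c_i$. Hence $J_e/J_{e+1}$ is a direct sum of modules $M_0\otimes_k\cdots\otimes_k M_s$, where
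\[ M_i=\begin{cases}
\mathfrak m_i^{e_i}/\mathfrak m_i^{e_i+1} & \text{if } e_i<c_i,\\
\mathfrak m_i^{e_i} & \text{if } e_i=c_i,
\end{cases} \]
and $\mathfrak m_i$ is the homogeneous maximal ideal of $k[B_i]$.

Each $M_i$ has an $e_i$-linear resolution over $k[B_i]$. In the first case it is a sum of copies of $k(-e_i)$. In the second case it is free if $e_i=0$, and otherwise $k[B_i]/\mathfrak m_i^{e_i}$ is filtered by copies of $k(-j)$ with $j<e_i$, so (a) and (b) apply. The tensor product of these resolutions over $k$ is an $e$-linear resolution of $M_0\otimes_k\cdots\otimes_k M_s$ over $R$. Thus $\reg J_e/J_{e+1}\le e$, and (b) gives $\reg R/L_{\langle d\rangle}\le d-1$.
\end{proof}

\end{document}
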